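\documentclass[a4paper,abstract=true]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\born}{born}

\begin{document}

\title{Convex Position Is Not the Worst Case for Flipping Non-Crossing Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many edge exchanges may be needed to turn one non-crossing spanning tree on $n$ points in the plane into another? Avis and Fukuda [Discrete Appl.\ Math.\ 1996] showed that $2n-4$ always suffice. The best known lower bound is $11n/7-o(n)$, by Bjerkevik, Dorfer, Kleist, Ueckerdt, and Vogtenhuber [2026].

Like its predecessors, this lower bound uses points in convex position. Such constructions can never give more than $5n/3$, by a theorem of Bjerkevik, Kleist, Ueckerdt, and Vogtenhuber [SODA 2025]. It has remained open whether other point sets require more flips.

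We show that they do: there are pairs of trees on $n$ points in general position whose flip distance is at least $7n/4-o(n)$. Hence the upper bound for convex position does not extend to arbitrary point sets, and convex position is not extremal, even asymptotically.

The proof takes the blow-ups and conflict graphs behind Dorfer's \textsf{NP}-hardness proof for the flip distance of convex polygon triangulations and frees them from convexity. Tangents to a circle yield conflict graphs whose acyclic subsets contain only about a quarter of the vertices. A two-dimensional blow-up turns this into a bound on the flip distance. We do not determine the worst-case constant for general position, which now lies between $7/4$ and $2$.
\end{abstract}

\section{Introduction}

Many families of non-crossing geometric graphs are connected under a local operation called a flip. Once connectivity is known, the next question is how far apart two members of the family can be. For triangulations, the answer depends strongly on the point set. It is linear in convex position~\cite{STT} and can be quadratic in general position~\cite{HNU}. For non-crossing spanning trees the answer is always linear, and the question is about the leading constant. To our knowledge, no point set was known to behave worse in this respect than a convex one.

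\subparagraph{Flips in non-crossing spanning trees.}
Let $P$ be a set of $n$ points in the plane in \emph{general position}, that is, with no three on a line. A \emph{tree on $P$} is a spanning tree with vertex set $P$ whose edges are pairwise non-crossing segments. A \emph{flip} deletes one edge of a tree and inserts another one, such that the result is again a tree on $P$. A \emph{flip sequence} of length $\ell$ from $T$ to $T'$ is a sequence of trees $T=T_0,T_1,\dots,T_\ell=T'$ in which consecutive trees differ by a flip. The least possible $\ell$ is the \emph{flip distance} of $T$ and $T'$. The largest flip distance between two trees on $P$ is the diameter of the \emph{flip graph} of $P$.

We write $D(n)$ for the maximum of this diameter over all sets of $n$ points in general position, and $D_{\mathrm{cx}}(n)$ for the diameter in convex position.

Avis and Fukuda~\cite{AF} proved $D(n)\le 2n-4$. Hernando, Hurtado, M\'arquez, Mora, and Noy~\cite{HHMMN} proved $D_{\mathrm{cx}}(n)\ge\lfloor 3n/2\rfloor-5$. Both bounds stood for more than twenty years. The upper bound for convex position was then lowered to $2n-\Omega(\log n)$~\cite{ABB}, to $2n-\Omega(\sqrt n)$~\cite{BGNP}, and to about $1.96n$~\cite{BMPW}. Bjerkevik, Kleist, Ueckerdt, and Vogtenhuber~\cite{BKUV} showed
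\begin{equation}\label{eq:convex}
  \tfrac{14}{9}n-O(1)\;\le\; D_{\mathrm{cx}}(n)\;\le\;\tfrac53 n .
\end{equation}
Together with Dorfer, they later raised the lower bound to $\frac{11}{7}n-o(n)$~\cite{BDKUV}. This is also the best previous lower bound on $D(n)$, and they name the diameter in general position as an open problem.

These results leave open whether $D(n)$ and $D_{\mathrm{cx}}(n)$ differ at all, and whether $5n/3$ flips suffice on every point set. We settle both questions for all large $n$.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ and every sufficiently large $n$, there are a set $P$ of $n$ points in general position and two trees on $P$ whose flip distance is at least $(\frac74-\varepsilon)n$.
\end{theorem}

Comparing with the upper bound in~\eqref{eq:convex} gives the separation.

\begin{cor}\label{cor:gap}
$D(n)\ge D_{\mathrm{cx}}(n)+\frac{n}{12}-o(n)$.
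\end{cor}

Theorem~\ref{thm:main} does not close the gap to the upper bound of Avis and Fukuda. Whether $D(n)\le cn$ for some $c<2$ remains open.

\section{Further Related Work and Implications}

\subparagraph{Blow-ups and conflict graphs.}
Our starting point is Dorfer's proof that the flip distance of triangulations of a convex polygon is \textsf{NP}-complete~\cite{Dorfer}. There, selected triangles are blown up into large fans, and a directed conflict graph records which initial fans cross which target fans. A fan that is moved directly costs one flip per edge, and any other fan costs two. The directly moved fans form an acyclic set. Thus the largest acyclic subset of the conflict graph governs the flip distance. Dorfer adapted these tools from~\cite{BKUV}, where they were introduced for trees in convex position; see also~\cite{BDKUV}.

From these works we take the blow-up, the conflict graph, the distinction between direct and indirect fans, and the count of temporary edges through connected components. All three papers work in convex position. Our additions are a conflict graph that exploits non-convexity (Section~\ref{sec:small}) and a blow-up for which the count of temporary edges remains valid without convexity (Section~\ref{sec:passages}).

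\subparagraph{Restricted flips.}
A flip is \emph{compatible} if the two exchanged edges do not cross. It is a \emph{rotation} if they share an endpoint, and an \emph{empty-triangle rotation} if, in addition, the triangle they span contains no other point. Nichols, Pilz, T\'oth, and Zehmakan~\cite{NPTZ} study the resulting flip graphs. Restricting the allowed flips cannot shorten distances, so we conclude:

\begin{cor}
For compatible flips, for rotations, and for empty-triangle rotations, the maximum diameter of the flip graph on $n$ points in general position is at least $\frac74n-o(n)$.
\end{cor}

\subparagraph{Shortest flip sequences.}
Computing the flip distance of two trees is \textsf{NP}-hard already in convex position~\cite{BDKUV}. For recent work on the structure of shortest flip sequences, including the happy edge conjecture, we refer to~\cite{ADKRV1,ADKRV2}. Our lower bound needs no such structure and applies to arbitrary flip sequences.

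\section{Preliminaries: Wedge Systems, Blow-ups, and Conflict Graphs}\label{sec:prelim}

Two segments \emph{cross} if they meet in a single point that is interior to both. Throughout, red refers to the initial tree and blue to the target tree.

\subparagraph{Wedge systems.}
A \emph{wedge} is a triple $(c,a,b)$ of points. We call $c$ its \emph{apex}, $a$ and $b$ its \emph{hubs}, the segment $ca$ its \emph{red arm}, and the segment $cb$ its \emph{blue arm}. A \emph{wedge system} $\Gamma$ consists of wedges $(c_i,a_i,b_i)$, $i=1,\dots,k$, such that
\begin{itemize}
\item the $3k$ points are distinct and in general position,
\item the red arms are pairwise disjoint, and the blue arms are pairwise disjoint.
\end{itemize}

\subparagraph{Conflict graphs.}
The \emph{conflict graph} $H=H(\Gamma)$ is the directed graph on $\{1,\dots,k\}$ with an arc $i\to j$ whenever the red arm of wedge $i$ crosses the blue arm of wedge $j$. A set of vertices is \emph{acyclic} if it induces no directed cycle, where two opposite arcs count as a cycle. We write $\ac(H)$ for the largest size of an acyclic set.

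\subparagraph{Blow-ups.}
Let $D_i$ be the closed disc of radius $\rho$ around $c_i$. For every sufficiently small $\rho>0$ the following conditions hold.
\begin{itemize}
\item[(B1)] No disc contains a hub. The $k$ sets $\conv(D_i\cup\{a_i\})$ are pairwise disjoint, and so are the $k$ sets $\conv(D_i\cup\{b_i\})$.
\item[(B2)] If $i\to j$, then every segment from $D_i$ to $a_i$ crosses every segment from $D_j$ to $b_j$.
\end{itemize}
For such a $\rho$ and for $n\ge 3k$, an \emph{$n$-point blow-up} of $\Gamma$ is a triple $(P,T,T')$ of the following form. The set $P$ has $n$ points in general position. It consists of the $2k$ hubs and of non-empty \emph{clusters} $C_i$ in the interior of $D_i$, each with at most $n/k$ points. The \emph{red fan} of wedge $i$ is the set of edges from $C_i$ to $a_i$, and its \emph{blue fan} is the set of edges from $C_i$ to $b_i$. Finally, $T$ is a tree on $P$ that contains all red fans, and $T'$ is a tree on $P$ that contains all blue fans.

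Such trees exist for every choice of the clusters. By (B1), the red fans form a non-crossing forest. This forest extends to a triangulation of $P$, and hence to a spanning tree of that triangulation. The same holds for the blue fans.

\subparagraph{Passages.}
Let $w\ne j$ and $h\in\{a_j,b_j\}$. A \emph{passage of type $(w,j,h)$} in a tree on $P$ is a path
\[
  y,\,p_1,\dots,p_s,\,h\qquad\text{with } s\ge1,\quad y\in C_w,\quad p_1,\dots,p_s\in C_j .
\]
A family of passages is \emph{independent} if no two of them share a cluster point. We write $\mu(P)$ for the largest size of an independent family of passages within a single tree on $P$.

Passages are the new difficulty outside convex position. Suppose that $C_j$ lies along a short segment, with $a_j$ on one side and $C_w$ on the other. Then a matching between $C_w$ and $C_j$ can coexist with the whole red fan of $j$. The same matching may first hold $C_w$ and later hold $C_j$, so that two clusters share their temporary edges. We exclude this by keeping $\mu(P)$ small.

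\subparagraph{Six types of wedges.}
In convex position, conflict graphs split into three acyclic classes, which is the source of the constant $5/3$ in~\eqref{eq:convex}. The following analogue is not needed for Theorem~\ref{thm:main}. It shows that the bound in Proposition~\ref{prop:lower} below can never exceed $\frac{11}{6}n$.

\begin{lemma}
Every wedge system with $k$ wedges satisfies $\ac(H)\ge k/6$.
\end{lemma}

\begin{proof}
Rotate the plane so that the $3k$ points have distinct $x$-coordinates. Among the wedges whose red arm points to the left and whose blue arm points to the right, an arc $i\to j$ implies that $c_j$ lies to the left of $c_i$. So these wedges form an acyclic set, and so do the wedges with the opposite directions.

In every other wedge, the $x$-range of one arm contains that of the other. This arm is red or blue, and it runs above or below the other arm. This gives four more classes. Consider the class in which it is red and runs above. If $i\to j$ within this class, then the red arm of $j$ passes vertically above the crossing point, which lies on the red arm of $i$. For pairwise disjoint segments, the relation ``lies below on some vertical line'' has no cycles~\cite{GY}. Hence the class is acyclic. The other three classes are symmetric.
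\end{proof}

\section{Outline of the Proof}

The proof has three parts. In Section~\ref{sec:small}, we construct wedge systems in which an acyclic set contains little more than a quarter of the wedges.

\begin{proposition}\label{prop:small}
For every $m\ge3$ there is a wedge system with $4m$ wedges whose conflict graph satisfies $\ac(H)\le m+2$.
\end{proposition}

In Section~\ref{sec:passages}, we shape the clusters so that a tree has room for only sublinearly many independent passages.

\begin{proposition}\label{prop:passages}
Let $\Gamma$ be a wedge system with $k\ge2$ wedges, and let $q=2k(k-1)$. For every $n\ge3k$ there is an $n$-point blow-up $(P,T,T')$ of $\Gamma$ with
\[
  \mu(P)\le 2q\,\big\lceil (n/k)^{1/q}\big\rceil^{\,q-1}.
\]
\end{proposition}

In Section~\ref{sec:lower}, we show that, up to an error controlled by the passages, every point costs two flips unless its wedge belongs to one acyclic set.

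\begin{proposition}\label{prop:lower}
Let $(P,T,T')$ be an $n$-point blow-up of a wedge system with $k$ wedges and conflict graph $H$. The flip distance of $T$ and $T'$ is at least
\[
  \Big(2-\frac{\ac(H)}{k}\Big)n-k\,\mu(P)-6k .
\]
\end{proposition}

These three statements imply the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an integer $m\ge\max\{3,1/\varepsilon\}$ and take the wedge system of Proposition~\ref{prop:small}. It has $k=4m$ wedges and satisfies
\[
  \frac{\ac(H)}{k}\le\frac14+\frac1{2m}\le\frac14+\frac\varepsilon2 .
\]
Take its $n$-point blow-up from Proposition~\ref{prop:passages}. Since $k$ and $q$ do not depend on $n$, we have $k\mu(P)+6k=O(n^{1-1/q})$. This is at most $\varepsilon n/2$ for large $n$. By Proposition~\ref{prop:lower}, the flip distance is at least $(\frac74-\varepsilon)n$.
\end{proof}

\section{Conflict Graphs with Small Acyclic Subsets}\label{sec:small}

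All arms will lie on tangents to the unit circle. We use two rings of wedges. An acyclic set can contain only about half of either ring, and whatever it takes from one ring it loses in the other.

\subparagraph{Tangent coordinates.}
We measure angles in units of $\pi/(2m)$, so a full turn is $4m$. For $0\le\beta-\alpha<2m$, let $z(\alpha,\beta)$ be the point with
\[
  \text{polar angle }\ \frac{\alpha+\beta}{2}\qquad\text{and radius }\ \frac{1}{\cos\big(\frac{\beta-\alpha}{2}\cdot\frac{\pi}{2m}\big)} .
\]
It lies on the tangents to the unit circle at the angles $\alpha$ and $\beta$. We call $\beta-\alpha$ its \emph{gap}. The radius is a strictly increasing function of the gap. Hence every point on or outside the circle determines its gap, and it determines $\alpha$ and $\beta$ modulo $4m$.

The sets
\[
  R(\alpha)=\{z(\alpha,\alpha+g):0\le g<2m\},\qquad B(\beta)=\{z(\beta-g,\beta):0\le g<2m\}
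\]
are the counterclockwise and the clockwise tangent rays. The rays $R(\alpha)$ for different $\alpha$ modulo $4m$ are disjoint, and so are the rays $B(\beta)$. If $\beta-\alpha\equiv g\pmod{4m}$ with $0<g<2m$, then $R(\alpha)$ and $B(\beta)$ cross at a point with gap $g$. A segment on one of these rays is described by its interval of gaps.

\subparagraph{Inner wedges.}
For $i\in\mathbb Z_{2m}$, the wedge $I_i$ has apex $z(2i,2i)$, which lies on the circle. Its red arm lies on $R(2i)$ and its blue arm on $B(2i)$. Both arms run outwards and cover the gaps $[0,\,2m-1]$.

\subparagraph{Outer wedges.}
For $j\in\mathbb Z_{2m}$, the wedge $O_j$ has apex $z(2j-1,\,2j+2m-3)$, which has gap $2m-2$. Its red arm lies on $R(2j-1)$ and its blue arm on $B(2j+2m-3)$. Both arms run inwards and cover the gaps $[\frac12,\,2m-2]$.

\medskip
Inner wedges use rays with even parameters and outer wedges use rays with odd parameters. So no two arms of the same colour lie on the same ray, and arms of the same colour are pairwise disjoint.

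\begin{lemma}\label{lem:conflicts}
The following conflicts occur, where differences of indices are taken in $\mathbb Z_{2m}$.
\begin{itemize}
\item[(a)] $I_i\to I_{i'}$ if $i'-i\in\{1,\dots,m-1\}$.
\item[(b)] $O_j\to O_{j'}$ if $j-j'\in\{1,\dots,m-2\}$.
\item[(c)] Both $O_j\to I_i$ and $I_i\to O_j$ if $i-j\in\{0,\dots,m-2\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d$ be the stated difference. In each case we compute the gap at which the two rays meet, and check that it is interior to the gap intervals of both arms.

In (a), the rays $R(2i)$ and $B(2i')$ meet at gap $2d\in[2,2m-2]$.

In (b), the rays $R(2j-1)$ and $B(2j'+2m-3)$ meet at gap $2m-2-2d\in[2,2m-4]$.

In (c), the rays $R(2j-1)$ and $B(2i)$ meet at gap $2d+1$. The rays $R(2i)$ and $B(2j+2m-3)$ meet at gap $2m-3-2d$. Both values lie in $[1,2m-3]$.
\end{proof}

Disjointness and crossings of segments survive small movements of their endpoints. We may therefore perturb all apexes and hubs into general position. The result is a wedge system with $4m$ wedges whose conflict graph contains all arcs of Lemma~\ref{lem:conflicts}.

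\begin{proof}[Proof of Proposition~\ref{prop:small}]
Let $S$ be a non-empty acyclic set, and put $U=\{i: I_i\in S\}$ and $W=\{j:O_j\in S\}$.

Suppose that $W$ is empty. Some $I_i\in S$ has no out-neighbour in $S$. By (a), the set $U$ avoids $m-1$ elements of $\mathbb Z_{2m}$, so $|S|\le m+1$. If $U$ is empty, the same argument with (b) gives $|S|\le m+2$.

Now let both sets be non-empty, and put $W_t=W+\{0,\dots,t\}$. By (c), the set $W_{m-2}$ is disjoint from $U$. So $W_0,\dots,W_{m-2}$ are non-empty proper subsets of $\mathbb Z_{2m}$. No such subset is closed under adding $1$, and therefore $|W_{t+1}|\ge|W_t|+1$ for $0\le t<m-2$. It follows that
\[
  2m\ge|U|+|W_{m-2}|\ge|U|+|W|+m-2,
\]
that is, $|S|\le m+2$.
\end{proof}

\section{Blow-ups with Few Passages}\label{sec:passages}

A passage has to turn around inside its cluster. For each type of passage, we partition the cluster into few layers, such that at most two independent passages can turn at the same layer. One cluster has to admit such partitions for several types at once. We obtain it as a slightly bent projection of a high-dimensional grid.

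\begin{lemma}\label{lem:layers}
Let $q\ge2$ and $u\ge1$ be integers, and let $\Psi_1,\dots,\Psi_q$ be non-empty open sets of linear functionals on $\mathbb R^2$. There is a set $C$ of $u^q$ points with the following property. For every $t\in\{1,\dots,q\}$, the set $C$ has a partition into layers $L_1,\dots,L_r$ with $r=u^{q-1}$ such that, for every $s$ and every $p\in L_s$, some $\psi\in\Psi_t$ attains its maximum over $L_1\cup\dots\cup L_s$ only at $p$.
\end{lemma}

\begin{proof}
Choose pairwise linearly independent functionals $\varphi_t\in\Psi_t$. Choose vectors $d_t\neq0$ and $e_t$ with $\varphi_t(d_t)=0$ and $\varphi_t(e_t)=1$. Then $\varphi_t(d_i)\ne0$ for $i\ne t$. For $x\in\{1,\dots,u\}^q$ and $\delta\ge0$, put
\[
  p_\delta(x)=\sum_{i=1}^q\big(x_i\,d_i-\delta\,x_i^2\,e_i\big).
\]
The value $\varphi_t(p_0(x))$ does not depend on $x_t$. We rescale the vectors $d_i$ so that, for every $t$, this value determines all coordinates $x_i$ with $i\ne t$. This is possible because each of the finitely many coincidences to be avoided is a non-trivial linear equation in the scaling factors. Since $q\ge2$, the points $p_0(x)$ are now distinct, and so are the points $p_\delta(x)$ for small $\delta$. We let $C$ be the set of all $p_\delta(x)$, for a small $\delta>0$ chosen below.

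Fix $t$. Two points lie in the same layer if their vectors $x$ agree in all coordinates other than $t$. We number the $u^{q-1}$ layers by increasing value of $\varphi_t(p_0(x))$. Let $\chi_t$ be the functional with $\chi_t(d_t)=1$ and $\chi_t(e_t)=0$. For the point $p=p_\delta(x)$, take
\[
  \psi=\varphi_t+2\delta x_t\,\chi_t .
\]
Up to a common translation, the points in the layer of $p$ are $y\,d_t-\delta y^2e_t$ for $y=1,\dots,u$. We have
\[
  \psi\big(y\,d_t-\delta y^2e_t\big)=2\delta x_ty-\delta y^2=\delta\big(x_t^2-(y-x_t)^2\big),
\]
so $p$ is the only maximiser of $\psi$ in its own layer.

As $\delta\to0$, we have $\psi\to\varphi_t$ and $p_\delta\to p_0$. Hence, for small $\delta$, the functional $\psi$ lies in $\Psi_t$, and it is larger at $p$ than at every point of an earlier layer. There are finitely many pairs $(t,x)$, so one $\delta>0$ works for all of them.
\end{proof}

\subparagraph{The clusters.}
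There are $q=2k(k-1)$ types $(w,j,h)$. To each type we associate the open set
\[
  \Psi_{w,j,h}=\{\psi:\ \psi(c_w)<\psi(c_j)\text{ and }\psi(h)<\psi(c_j)\}.
\]
It is non-empty because $c_w$, $c_j$, and $h$ are not collinear. Apply Lemma~\ref{lem:layers} to these sets with $u=\lceil(n/k)^{1/q}\rceil$. We obtain a set $C$ with at least $n/k$ points and, for every type, layers together with one functional per point.

Choose $\rho$ so small that (B1) and (B2) hold, and that each of the finitely many functionals belonging to a type $(w,j,h)$ is larger at every point of $D_j$ than at every point of $D_w\cup\{h\}$. Place a scaled and translated copy of $C$ in the interior of each disc. Delete points from these copies until $n-2k$ remain, distributed as evenly as possible. Each cluster is then non-empty and has at most $\lceil(n-2k)/k\rceil\le n/k$ points.

Finally, perturb the cluster points so that $P$ is in general position. The properties above are finitely many strict inequalities, so a small perturbation preserves them. We obtain an $n$-point blow-up with the following property.

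\begin{itemize}
\item[(L)] For every type $(w,j,h)$, the cluster $C_j$ is partitioned into $r=u^{q-1}$ possibly empty layers $L_1,\dots,L_r$, such that every point of $L_s$ lies on the boundary of
\[
  Q_s=\conv\big(D_w\cup\{h\}\cup L_1\cup\dots\cup L_s\big).
\]
\end{itemize}
Indeed, every point of $L_s$ maximises a non-zero linear functional over $Q_s$.

The \emph{level} of a passage of type $(w,j,h)$ is the largest $s$ such that the passage has a vertex in $L_s$.

\begin{lemma}\label{lem:three}
No tree on $P$ contains three independent passages of the same type and the same level.
\end{lemma}

\begin{proof}
Suppose that $\pi_1,\pi_2,\pi_3$ are independent passages of type $(w,j,h)$ and level $s$ in one tree. Since the tree is non-crossing, they meet only in $h$. All their vertices lie in the convex set $Q_s$, and hence so do their edges. Choose a vertex $v_i\in L_s$ of $\pi_i$ for $i=1,2,3$. We draw $K_{3,3}$ without crossings, with $v_1,v_2,v_3$ as one side.

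First, join $v_i$ to $h$ along $\pi_i$.

Second, follow $\pi_i$ from $v_i$ in the other direction until it first reaches the disc $D_w$, and continue along a radius to the centre $c_w$. By (B1), the set $\conv(D_j\cup\{h\})$ is disjoint from $D_w$. So the parts of the passages that we use meet $D_w$ only in the three entry points. These points are distinct, and so the radii meet only in $c_w$.

All curves drawn so far lie in $Q_s$, and by (L) the points $v_1,v_2,v_3$ lie on its boundary. Third, we can therefore join them to a common point outside $Q_s$ by three internally disjoint curves that run outside $Q_s$. This contradicts the non-planarity of $K_{3,3}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:passages}]
There are $q$ types and $r=u^{q-1}$ levels. By Lemma~\ref{lem:three}, an independent family in one tree contains at most two passages for each combination. Hence $\mu(P)\le2qu^{q-1}$.
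\end{proof}

\section{Lower Bounds on the Flip Distance from the Conflict Graph}\label{sec:lower}

Let $(P,T,T')$ be any $n$-point blow-up, and fix a flip sequence $T=T_0,\dots,T_\ell=T'$. We call wedge $i$ \emph{direct} if every tree of the sequence contains an edge of the red fan or of the blue fan of $i$. Otherwise it is \emph{indirect}. Let $\born(i)$ be the least $t$ such that $T_t$ contains an edge of the blue fan of $i$. It exists because $T'$ contains the whole blue fan.

\begin{lemma}\label{lem:direct}
At most $\ac(H)$ wedges are direct.
\end{lemma}

\begin{proof}
Let $i\to j$ be an arc between two direct wedges, and put $t=\born(j)$. The tree $T_t$ contains an edge of the blue fan of $j$. By (B2), it contains no edge of the red fan of $i$. In particular $t>0$. Since $i$ is direct, $T_t$ contains an edge of the blue fan of $i$, and so $\born(i)\le t$.

The flip leading to $T_t$ inserts only one edge, and this edge belongs to the blue fan of $j$. Hence $\born(i)<\born(j)$. Thus $\born$ increases along all arcs between direct wedges, and these wedges form an acyclic set.
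\end{proof}

Next we count the edges outside the fans. Let $X$ be the graph on $P$ whose edges are those that occur in some tree of the sequence and belong to no fan. The graph $X$ may have crossings.

\begin{lemma}\label{lem:components}
The graph $X$ has at most $2k+\ac(H)\,\frac nk+k\,\mu(P)$ connected components.
\end{lemma}

\begin{proof}
At most $2k$ components contain a hub. By Lemma~\ref{lem:direct}, at most $\ac(H)\,n/k$ components contain a point from the cluster of a direct wedge. Each remaining component contains no hub and meets the cluster of some indirect wedge. It suffices to show that, for every indirect wedge $i$, at most $\mu(P)$ components without a hub meet $C_i$.

Fix a tree $T_t$ of the sequence that contains no edge of either fan of $i$. Let $K$ be a component of $X$ that contains no hub and contains a point $v\in C_i$. Follow a path in $T_t$ from $v$ to a hub, and stop at the first hub $h$ that is reached.

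Every edge of this path except the last joins two cluster points. Such edges belong to no fan, so they are edges of $X$. Hence all vertices of the path other than $h$ lie in $K$. The last edge is not in $X$, because $h\notin K$. So it belongs to a fan of some wedge $j$, which means that it joins a point of $C_j$ to $h\in\{a_j,b_j\}$. By the choice of $T_t$, we have $j\ne i$.

The path therefore starts outside $C_j$. Let $y$ be its last vertex before $h$ that does not lie in $C_j$. Then $y\in C_w$ for some $w\neq j$, and the subpath from $y$ to $h$ is a passage of type $(w,j,h)$. All its cluster points lie in $K$.

Different components $K$ thus give independent passages in the same tree $T_t$. There are at most $\mu(P)$ of them.
\end{proof}

It remains to compare the number of flips with the number of edges that the sequence uses.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
The red fans have $n-2k$ edges in total, and so do the blue fans. Together with the edges of $X$, the trees of the sequence use $2(n-2k)+|E(X)|$ distinct edges. Only $n-1$ of them are present in $T_0$, and every flip inserts one edge. Hence
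\[
  \ell\;\ge\;2(n-2k)+|E(X)|-(n-1).
\]
A graph on $n$ vertices with $\kappa$ components has at least $n-\kappa$ edges. With Lemma~\ref{lem:components}, we obtain
\[
  \ell\;\ge\;2n-4k-\Big(2k+\ac(H)\,\frac nk+k\,\mu(P)\Big)
  \;=\;\Big(2-\frac{\ac(H)}{k}\Big)n-k\,\mu(P)-6k. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB} O.~Aichholzer, B.~Ballinger, T.~Biedl, M.~Damian, E.~D.~Demaine, M.~Korman, A.~Lubiw, J.~Lynch, J.~Tkadlec, and Y.~Uno. Reconfiguration of non-crossing spanning trees. \emph{Journal of Computational Geometry} 15, 2024.

\bibitem{ADKRV1} O.~Aichholzer, J.~Dorfer, P.~Kramer, C.~Rieck, and B.~Vogtenhuber. Structural properties of shortest flip sequences between plane spanning trees. arXiv:2603.05205, 2026.

\bibitem{ADKRV2} O.~Aichholzer, J.~Dorfer, P.~Kramer, C.~Rieck, and B.~Vogtenhuber. Counterexamples to the happy edge conjecture in plane spanning trees. arXiv:2611.05300, 2026.

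\bibitem{AF} D.~Avis and K.~Fukuda. Reverse search for enumeration. \emph{Discrete Applied Mathematics} 65:21--46, 1996.

\bibitem{BDKUV} H.~B.~Bjerkevik, J.~Dorfer, L.~Kleist, T.~Ueckerdt, and B.~Vogtenhuber. Flip distance of non-crossing spanning trees: NP-hardness and improved bounds. arXiv:2603.22262, 2026.

\bibitem{BKUV} H.~B.~Bjerkevik, L.~Kleist, T.~Ueckerdt, and B.~Vogtenhuber. Flipping non-crossing spanning trees. In \emph{Proc.\ SODA}, 2025.

\bibitem{BMPW} N.~Bousquet, L.~de Meyer, T.~Pierron, and A.~Wesolek. Reconfiguration of plane trees in convex geometric graphs. In \emph{Proc.\ SoCG}, 2024.

\bibitem{BGNP} N.~Bousquet, V.~Gledel, J.~Narboni, and T.~Pierron. A note on the flip distance between non-crossing spanning trees. \emph{Computing in Geometry and Topology} 2, 2023.

\bibitem{Dorfer} J.~Dorfer. Flip distance between triangulations of convex polygons is NP-complete. In \emph{Proc.\ FOCS}, 2026. arXiv:2602.22874.

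\bibitem{GY} L.~J.~Guibas and F.~F.~Yao. On translating a set of rectangles. In \emph{Proc.\ STOC}, 1980.

\bibitem{HHMMN} M.~C.~Hernando, F.~Hurtado, A.~M\'arquez, M.~Mora, and M.~Noy. Geometric tree graphs of points in convex position. \emph{Discrete Applied Mathematics} 93:51--66, 1999.

\bibitem{HNU} F.~Hurtado, M.~Noy, and J.~Urrutia. Flipping edges in triangulations. \emph{Discrete \& Computational Geometry} 22:333--346, 1999.

\bibitem{NPTZ} T.~L.~Nichols, A.~Pilz, C.~D.~T\'oth, and A.~N.~Zehmakan. Transition operations over plane trees. \emph{Discrete Mathematics} 343, 2020.

\bibitem{STT} D.~D.~Sleator, R.~E.~Tarjan, and W.~P.~Thurston. Rotation distance, triangulations, and hyperbolic geometry. \emph{Journal of the American Mathematical Society} 1:647--681, 1988.

\end{thebibliography}

\end{document}
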